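\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]

\newcommand{\ud}{\mathrm{d}}
\newcommand{\ue}{\mathrm{e}}
\newcommand{\sym}{\mathrm{sym}}
\newcommand{\kl}{\mathrm{Kl}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fS}{\mathfrak{S}}
\renewcommand{\bmod}[1]{\,(\mathrm{mod}\,#1)}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Horizontal moments of Kloosterman sums and rough numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11L05, 11N36, 11N37}
\keywords{Kloosterman sums, moments, fundamental lemma of the sieve}

\begin{abstract}
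Let $\kl(a,n)$ be the normalized Kloosterman sum. We give a short proof of the estimate
\[
\sum_{n\le X}|\kl(1,n)|\asymp X(\log X)^{\frac{8}{3\pi}-1}
\]
of Xi and of Jiang and Lau, and of its uniform extension to all positive moments. Both bounds follow from the vertical Sato--Tate law and one classical count of rough numbers in an arithmetic progression. The lower bound needs no bilinear forms, no large sieve and no primes in progressions. The upper bound is an induction on $X$.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Background and main results}
For integers $a$ and $n\ge1$, put
\[
\kl(a,n)=\frac{1}{\sqrt n}~\sideset{}{^*}\sum_{u\bmod n}\ue\Big(\frac{au+\overline u}{n}\Big).
\]
At a prime $p$ these sums lie in $[-2,2]$, by Weil's bound. Katz \cite{Ka88} showed that, as $a$ ranges over $\F_p^\times$ and $p\to\infty$, they follow the Sato--Tate law $\frac1{2\pi}\sqrt{4-t^2}\,\ud t$. The corresponding horizontal statement, with $a$ fixed and $p$ varying, is open.

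More can be said when the modulus runs over all integers. For the first moment
\[
\fS(X)=\sum_{n\le X}|\kl(1,n)|,
\]
Fouvry and Michel \cite{FM03}, following Hooley \cite{Ho64}, obtained
\[
\frac{X}{\log X}\exp\big((\log\log X)^{\frac5{12}}\big)\ll\fS(X)\ll X(\log X)^{\frac8{3\pi}-1}(\log\log X)^{2-\frac8{3\pi}}.
\]
The gap was recently closed by Xi \cite{Xi26} and by Jiang and Lau \cite{JL26}. Sono \cite{So26} then gave another proof of the upper bound, valid in short intervals.

\begin{theorem}\label{thm:main}
As $X\to\infty$,
\[
\fS(X)\asymp X(\log X)^{\frac8{3\pi}-1}.
\]
\end{theorem}

The number $8/(3\pi)$ is the first of the absolute Sato--Tate moments
\[
c_\nu=\frac1\pi\int_0^2t^\nu\sqrt{4-t^2}\,\ud t=\frac{\Gamma(\nu+1)}{\Gamma(\frac\nu2+1)\Gamma(\frac\nu2+2)}.
\]
Our purpose is to give a simpler proof of Theorem \ref{thm:main}. It takes almost no extra work to prove the following more general result, stated in \cite[Theorem 1.2]{Xi26}. Theorem \ref{thm:main} is the case $\nu=a=b=1$, $f=1$.

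\begin{theorem}\label{thm:general}
Fix $\nu>0$, and let $f=1$ or $f=\mu^2$. If $X$ is large in terms of $\nu$, then uniformly in integers $1\le a,b\le X$,
\[
\sum_{\substack{n\le X\\(n,ab)=1}}f(n)|\kl(\pm a\overline b,n)|^\nu\asymp_\nu\Big(\frac{\varphi(ab)}{ab}\Big)^{c_\nu}X(\log X)^{c_\nu-1}.
\]
\end{theorem}

\subsection{Sketch of the proof}
Write $n=qm$, where $q$ is made of the primes up to $z=X^\delta$ and $m$ of the larger ones. The Kloosterman sum splits into a factor modulo $q$, which depends only on the class of $m$ modulo $q$, and a bounded factor modulo $m$. When $q$ is small, the sieve shows that all reduced classes contain comparable numbers of $m$, so the first factor may be replaced by its vertical average. This much goes back to \cite{Ho64,FM03}; see also Kowalski and Soundararajan \cite{KS22}. One difficulty remains for each bound.

For the lower bound, the factor modulo $m$ must often be bounded away from zero. From Xi \cite{Xi26} we borrow the shape $m=rst$, and the idea, going back to Michel \cite{Mi95}, of discarding those $m$ for which some local factor is small. Xi takes $r,s,t$ to be primes. We ask only that $r$ have no prime factor up to $z$. Then the sieve by itself supplies enough $m$ in \emph{each} reduced class modulo $q$. It also bounds the number discarded: every prime $p\mid m$ is well below $\sqrt X$, so $m/p$ can be sifted in progressions modulo $pq$. A constant factor is lost, but this is harmless because we are free to choose what ``small'' means.

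For the upper bound, one must deal with large $q$. We insert the weight $\log q=\sum_{p^k\|q}\log p^k$, remove $p^k$ from the modulus, and find the original sum again, shorter and with a new frequency. Since $\sum_{p\le z}(\log p)/p\ll\delta\log X$, these terms are absorbed in an induction over all frequencies at once. This use of Chebyshev's identity is familiar from multiplicative functions and smooth numbers; see \cite{HR79,Hi86}.

\subsection*{Notation}
Throughout,
\[
z=X^\delta\ge2,\qquad Q=X^{0.05},
\]
where $\delta>0$ will be chosen small in terms of $\nu$. A positive integer is \emph{smooth} if all its prime factors are $\le z$, and \emph{rough} if they are all $>z$. A rough $m\le X$ has at most $1/\delta$ prime factors, counted with multiplicity. Implied constants may depend on $\nu$; any dependence on $\delta$ is shown by a subscript. Mertens' estimates are used freely.

\section{Rough numbers in arithmetic progressions}

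Let $\Phi(x;d,v)$ be the number of rough $m\le x$ with $m\equiv v\bmod d$.

\begin{lemma}\label{lm:sieve}
There is an absolute constant $\delta_0\in(0,0.1]$ such that, for $\delta\le\delta_0$, $x/d\ge X^{0.1}$ and every integer $v$,
\[
\Phi(x;d,v)\ll\frac{x}{\varphi(d)\log z}.
\]
If moreover $d$ is smooth and $(v,d)=1$, then $\ll$ can be replaced by $\asymp$.
\end{lemma}

\begin{proof}
We may assume that no prime $p\le z$ divides $(v,d)$, as otherwise $\Phi=0$. We then sift the progression by the primes $p\le z$ with $p\nmid d$. For $(\ell,d)=1$ it contains $x/(d\ell)+O(1)$ multiples of $\ell$. Hence the fundamental lemma of the sieve (\cite[Theorem 2.5]{HR74} or \cite[Chapter 6]{FI10}) gives, for $\sigma\ge10$ and with absolute constants,
\[
\Phi(x;d,v)=(1+O(\ue^{-\sigma}))\frac xd\prod_{p\le z,\ p\nmid d}\Big(1-\frac1p\Big)+O(z^\sigma).
\]
Fix $\sigma$ so that the first factor lies in $[\frac12,\frac32]$. The product is $\gg1/\log z$ and $x/d\ge z^{0.1/\delta_0}$, so the last term is negligible if $\delta_0$ is small. Finally,
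\[
\frac1d\prod_{p\le z,\ p\nmid d}\Big(1-\frac1p\Big)\le\frac1{\varphi(d)}\prod_{p\le z}\Big(1-\frac1p\Big)\asymp\frac1{\varphi(d)\log z},
\]
and the inequality is an equality when $d$ is smooth.
\end{proof}

From now on $\delta\le\delta_0$.

\section{Preliminaries on Kloosterman sums}

Let $a\ne0$ be an integer; no constant below depends on it. Put
\[
K(b,n)=\begin{cases}|\kl(a\overline b,n)|^\nu,&(ab,n)=1,\\0,&\text{otherwise}.\end{cases}
\]
This depends only on $b$ modulo $n$. Twisted multiplicativity and Weil's bound \cite[(1.59) and Corollary 11.12]{IK04} give
\begin{equation}\label{eq:basic}
K(b,mn)=K(bn^2,m)K(bm^2,n)\ \text{ for }(m,n)=1,\qquad K(b,n)\le\tau(n)^\nu.
\end{equation}

The only other fact we need about Kloosterman sums is the vertical Sato--Tate law, in the following standard form.

\begin{lemma}\label{lm:vertical}
Uniformly for primes $p$, $h\in\F_p^\times$ and $0\le y\le2$,
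\[
\frac{\#\{v\in\F_p^\times:|\kl(hv^2,p)|\le y\}}{p-1}=\frac1\pi\int_0^y\sqrt{4-t^2}\,\ud t+O(p^{-\frac14}).
\]
\end{lemma}

\begin{proof}
Write $\kl(v,p)=2\cos\theta_p(v)$ with $\theta_p(v)\in[0,\pi]$, and $\sym_k\theta=\sin((k+1)\theta)/\sin\theta$. For $k\ge1$ one has, with absolute constants,
\[
\sum_{v\in\F_p^\times}\sym_k\theta_p(v)\ll k\sqrt p,\qquad\sum_{v\in\F_p^\times}\sym_k\theta_p(v^2)\ll k\sqrt p.
\]
See \cite[Example 13.6]{Ka88} for the first bound, and \cite[Section 2]{FM03} or \cite[Lemma 3.2]{Xi20} for the second. The sum of $\sym_k\theta_p(hv^2)$ equals the second sum if $h$ is a square, and twice the first minus the second if not. So it too is $O(k\sqrt p)$. By the Erd\H os--Tur\'an inequality in the form of \cite[Lemma 3]{Ni91}, the discrepancy of angles $\theta_1,\dots,\theta_J$ from the Sato--Tate measure is
\[
\ll\frac1H+\sum_{1\le k\le H}\frac1{kJ}\Big|\sum_{j\le J}\sym_k\theta_j\Big|
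\]
for any $H\ge1$. Take $H=p^{1/4}$.
\end{proof}

We introduce the vertical averages and the expected order of magnitude:
\[
g_b(q)=\frac1{\varphi(q)}~\sideset{}{^*}\sum_{v\bmod q}K(bv^2,q),\qquad
F_b(X)=\frac{X}{\log 8X}\prod_{p\le X}\Big(1+\frac{g_b(p)}p\Big).
\]
By \eqref{eq:basic} and the Chinese remainder theorem, $g_b$ is multiplicative and $g_b(p^k)\le(k+1)^\nu$. If $p\mid ab$, then $g_b(p)=0$. If $p\nmid ab$, then integrating Lemma \ref{lm:vertical} against $\nu y^{\nu-1}\ud y$ gives $g_b(p)=c_\nu+O(p^{-1/4})$. Hence, for $X\ge2$ and $1\le|a|,b\le X$,
\[
F_b(X)\asymp\Big(\frac{\varphi(|ab|)}{|ab|}\Big)^{c_\nu}X(\log X)^{c_\nu-1}.
\]
Since $\mu^2\le f\le1$, Theorem \ref{thm:general} follows from Propositions \ref{prop:lower} and \ref{prop:upper} below.

\section{Lower bound}

\begin{proposition}\label{prop:lower}
If $X$ is large in terms of $\nu$ and $1\le|a|,b\le X$, then
\[
\sum_{n\le X}\mu^2(n)K(b,n)\gg F_b(X).
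\]
\end{proposition}

This rests on an estimate for a single residue class.

\begin{lemma}\label{lm:class}
Let $X$ be large in terms of $\nu$ and $\delta$, and let $1\le|a|,b\le X$. If $q\le Q$ is smooth and $(v,q)=1$, then
\[
\sum_{\substack{m\le X/q,\ m\ \mathrm{rough}\\m\equiv v\bmod q}}\mu^2(m)K(bq^2,m)\gg_\delta N,\qquad\text{where }N=\frac{X}{q\varphi(q)\log z}.
\]
\end{lemma}

\begin{proof}
Let $\cM$ be the set of rough $m\le X/q$ with $m\equiv v\bmod q$ and with no prime factor above $X^{0.4}$.

We first show that $|\cM|\gg N$. Take primes $s,t\in(X^{0.3},X^{0.4}]$ and a rough $r\le X/(qst)$ with $rst\equiv v\bmod q$. Then $r<X^{0.4}$, so $rst\in\cM$. As $X/(q^2st)\ge X^{0.1}$, Lemma \ref{lm:sieve} gives $\gg N/(st)$ choices of $r$. An integer $m\le X$ has at most three prime factors above $X^{0.3}$, so it arises from at most nine pairs $(s,t)$. Therefore
\begin{equation}\label{eq:many}
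|\cM|\gg N\Big(\sum_{X^{0.3}<p\le X^{0.4}}\frac1p\Big)^2\gg N.
\end{equation}

Next, for $0<\eta<1$ put
\[
\cB_p=\{w\in\F_p:K(bw^2,p)\le\eta^\nu\}.
\]
Then $0\in\cB_p$, and Lemma \ref{lm:vertical} gives $|\cB_p|\ll(\eta+p^{-1/4})p$ when $p\nmid ab$. Call $m\in\cM$ \emph{bad} if $qm/p$ lies in $\cB_p$ for some prime $p\mid m$. For a given $p\in(z,X^{0.4}]$, this confines the rough number $m/p\le X/(pq)$ to $|\cB_p|$ classes modulo $pq$. As $X/(pq)^2\ge X^{0.1}$, Lemma \ref{lm:sieve} allows $O(N/p^2)$ values in each class. So the number of bad $m$ is
\[
\ll N\sum_{z<p\le X^{0.4}}\frac{|\cB_p|}{p^2}
\ll N\sum_{z<p\le X}\frac{\eta+z^{-1/4}}p+N\sum_{p\mid ab,\ p>z}\frac1p
\ll_\delta(\eta+z^{-1/4})N,
\]
since $ab$ has at most $2/\delta$ prime factors above $z$. By \eqref{eq:many}, we can fix $\eta$ in terms of $\nu$ and $\delta$ so that, for large $X$, at most half of $\cM$ is bad.

If $m\in\cM$ is not bad, then it is squarefree because $0\in\cB_p$, and \eqref{eq:basic} gives
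\[
K(bq^2,m)=\prod_{p\mid m}K\big(b(qm/p)^2,p\big)\ge\eta^{\nu/\delta}.
\]
Summing over these $m$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
Let $P$ be the product of the primes up to $z$. Keep only the moduli $n=qm$ with $q\mid P$, $q\le Q$ and $m$ rough; such a factorization is unique. If $m\equiv v\bmod q$, then $K(b,n)=K(bv^2,q)K(bq^2,m)$. Applying Lemma \ref{lm:class} to each reduced class $v$, we get
\begin{equation}\label{eq:lower}
\sum_{n\le X}\mu^2(n)K(b,n)\gg_\delta\frac X{\log z}\sum_{q\mid P,\ q\le Q}\frac{g_b(q)}q.
\end{equation}
Since $\log q=\sum_{p\mid q}\log p$ for $q\mid P$,
\[
\sum_{q\mid P,\ q>Q}\frac{g_b(q)}q
\le\sum_{q\mid P}\frac{g_b(q)}q\frac{\log q}{\log Q}
\le\sum_{p\le z}\frac{2^\nu\log p}{p\log Q}\sum_{q\mid P}\frac{g_b(q)}q
\ll\delta\sum_{q\mid P}\frac{g_b(q)}q.
\]
Fix $\delta$ small in terms of $\nu$. Then the sum over $q$ in \eqref{eq:lower} is at least
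\[
\frac12\sum_{q\mid P}\frac{g_b(q)}q=\frac12\prod_{p\le z}\Big(1+\frac{g_b(p)}p\Big)\gg_\delta\prod_{p\le X}\Big(1+\frac{g_b(p)}p\Big).\qedhere
\]
\end{proof}

\section{Upper bound}

\begin{proposition}\label{prop:upper}
There is a constant $C=C(\nu)$ such that, for all $X\ge1$ and all integers $b\ge1$,
\[
S_b(X):=\sum_{n\le X}K(b,n)\le CF_b(X).
\]
\end{proposition}

\begin{proof}
We shall choose $\delta$ first and $C$ afterwards. For $X<2^{1/\delta}$ the claim follows from $K(b,n)\le\tau(n)^\nu$, provided that $C$ is large in terms of $\nu$ and $\delta$. So let $X\ge2^{1/\delta}$, and assume inductively that the claim holds on $[1,X/2]$ for every $b$. Write $n=qm$ with $q$ smooth and $m$ rough, and split $S_b(X)=\Sigma_1+\Sigma_2$ according as $q\le Q$ or $q>Q$.

By \eqref{eq:basic} we have $K(b,qm)\le2^{\nu/\delta}K(bm^2,q)$. Sorting $m$ into reduced classes modulo $q$ and applying Lemma \ref{lm:sieve}, we find
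\[
\Sigma_1\ll_\delta\frac X{\log z}\sum_{q\ \mathrm{smooth}}\frac{g_b(q)}q
=\frac X{\log z}\prod_{p\le z}\Big(1+\frac{g_b(p)}p+O\Big(\frac1{p^2}\Big)\Big)\ll_\delta F_b(X).
\]

Each $n$ in $\Sigma_2$ satisfies $\log Q<\sum_{p^k\|n,\,p\le z}\log p^k$. Moreover, if $p^k\|n$, then \eqref{eq:basic} gives $K(b,n)\le(k+1)^\nu K(bp^{2k},n/p^k)$. Hence
\begin{equation}\label{eq:recursion}
\Sigma_2\le\frac1{\log Q}\sum_{p\le z}\ \sum_{\substack{k\ge1\\p^k\le X}}k(k+1)^\nu(\log p)\,S_{bp^{2k}}(X/p^k).
\end{equation}
Replacing $b$ by $bp^{2k}$ turns $g_b(p)$ into $0$ and leaves $g_b$ unchanged at the other primes, so $F_{bp^{2k}}\le F_b$. Also $F_b(x)/\sqrt x$ is increasing for $x\ge1$, because $\sqrt x/\log 8x$ is. As $p\le\sqrt X$, the induction hypothesis yields
\[
S_{bp^{2k}}(X/p^k)\le CF_b(X/p^k)\le\frac{CF_b(X/p)}{p^{(k-1)/2}}\le\frac{2CF_b(X)}{p^{(k+1)/2}}.
\]
Inserting this in \eqref{eq:recursion} and summing over $k$, we obtain
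\[
\Sigma_2\ll\frac{CF_b(X)}{\log Q}\sum_{p\le z}\frac{\log p}p\ll\delta CF_b(X).
\]

Altogether $S_b(X)\le(B+A\delta C)F_b(X)$, where $A$ depends only on $\nu$, and $B$ only on $\nu$ and $\delta$. Choosing $\delta\le1/(2A)$ and then $C\ge2B$ closes the induction.
\end{proof}

This completes the proof of Theorems \ref{thm:main} and \ref{thm:general}.

\section{Comments}

\subsection{Comparison with earlier proofs}
We share with the earlier proofs the use of \eqref{eq:basic}, of the vertical Sato--Tate law and of a sieve. The simplification lies in what is no longer needed.

The lower bound in \cite{Xi26} uses bilinear estimates for symmetric powers of Kloosterman sums, a Barban--Davenport--Halberstam theorem resting on the Siegel--Walfisz theorem, and the Selberg--Delange method. Jiang and Lau \cite{JL26} describe their lower bound as a refinement of the method of \cite{FM03}, a paper which combines large sieve techniques with Deligne--Katz theory; our comparison with their lower bound relies on that description. Here the lower bound comes from two applications of Lemma \ref{lm:sieve}.

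The upper bound in \cite{Xi26} uses a density version of the sieve and an asymptotic formula for $\mu^2(n)2^{\omega(n)}$ in progressions. In \cite{JL26} it is deduced from an extension of the Nair--Tenenbaum theorem. The closest argument to ours is that of \cite[Section 3]{So26}. It cuts each modulus at a variable prime, applies Shiu's theorem and Rankin's method, and then treats the squarefull part separately. In Proposition \ref{prop:upper} the cut is fixed, and \eqref{eq:recursion} handles large smooth parts and prime powers together.

\subsection{Limitations}
The papers \cite{JL26,So26} also treat short intervals, and \cite{JL26} treats polynomial moduli; we have not pursued these extensions. Our argument gives up the factors $\eta^{\nu/\delta}$ and $2^{\nu/\delta}$ at the large primes, so it does not lead to an asymptotic formula for $\fS(X)$.

\end{document}
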